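\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{{\rm d}}
\newcommand{\E}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\TV}[1]{\lVert #1\rVert_{\rm TV}}
\newcommand{\process}[1]{\{#1_t\}_{t\geq0}}

\begin{document}

\title{Exact Rates of Sub-Geometric Ergodicity of Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J60, 60J25, 60K05}
\keywords{diffusion process, hitting time, sub-geometric ergodicity, subexponential distribution, total variation distance}

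\begin{abstract}
We determine how fast a sub-geometrically ergodic diffusion approaches equilibrium in total variation. One explicit function of the coefficients bounds the distance from above in every dimension. In dimension one, and for reversible radial diffusions, it also bounds the distance from below, up to constant factors in size and time. This turns the integral test of Lazi\'c and Sandri\'c into necessary and sufficient conditions. For any non-degenerate ergodic diffusion, the distance at time $t$ is asymptotically equal to the stationary probability of avoiding a ball until time $t$, provided this probability is subexponential. For reversible diffusions the proviso can be dropped if time is changed by a factor arbitrarily close to one, and an example shows that some change is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Drift conditions bound the speed at which a Markov process converges, but they seldom identify it. The purpose of this article is to identify it for the solution of
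\begin{equation}\label{sde}
\D X_t=b(X_t)\,\D t+\sigma(X_t)\,\D W_t,\qquad X_0=x\in\R^d,
\end{equation}
when convergence is slower than geometric. Here $\process{W}$ is an $n$-dimensional Brownian motion. We keep the setting of Lazi\'c and Sandri\'c \cite{LS}, so that the Borel functions $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times n}$ obey the following conditions throughout:
\begin{description}
\item[(C1)] $b$ and $\sigma$ are locally bounded;
\item[(C2)] $2\langle x-y,b(x)-b(y)\rangle+\|\sigma(x)-\sigma(y)\|_{\rm HS}^2\le K_r|x-y|^2$ for $|x|,|y|<r$ and every $r>0$;
\item[(C3)] $2\langle x,b(x)\rangle+\|\sigma(x)\|^2_{\rm HS}\le K(1+|x|^2)$ on $\R^d$.
\end{description}
The letter $K$, with or without indices, denotes finite positive constants that may change from line to line.

\subsection{Structural properties of the model}
As in \cite[Section 1.1]{LS}, we work with the non-explosive, continuous, strong Markov, $C_b$-Feller process $\process{X}$ defined by \eqref{sde}. Its laws are $\PP^x$ and its semigroup is $\process{P}$. By (C1) and (C2), the matrix $c:=\sigma\sigma^T$ is continuous.

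We call the process \emph{non-degenerate} if $c(x)$ is positive definite for every $x$. Its transition probabilities are then equivalent to Lebesgue measure, and if there is an invariant probability measure, $\delta_xP_t$ converges to it in total variation for every $x$. Moreover, for $0\le f\in C_b(\R^d)$ the function $P_tf(x)$ is a $W^{1,2}_{p,{\rm loc}}$ solution of the backward equation. The Harnack inequality of Krylov and Safonov \cite{KS} therefore gives, for every compact $S$,
\begin{equation}\label{harnack}
\delta_xP_1\le K_S\,\delta_yP_2,\qquad x,y\in S.
\end{equation}

\subsection{Notation and preliminaries}
The process is \emph{open-set irreducible} if it has an irreducibility measure whose support has non-empty interior, and \emph{aperiodic} if some skeleton chain is irreducible. Non-degenerate processes have both properties. Put $\TV{\mu}:=\sup_{E}|\mu(E)|$. Fix $r_0>0$, and let
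\[
B:=\{x:|x|\le r_0\},\qquad \tau:=\inf\{t\ge0:X_t\in B\}.
\]
When there is an invariant probability measure $\pi$, set
\[
D_x(t):=\TV{\delta_xP_t-\pi},\qquad H(t):=\PP^\pi(\tau>t).
\]
Both functions are non-increasing. Geometric ergodicity means that, for some $\kappa>0$, $\E^{\kappa t}D_x(t)\to0$ for all $x$. We write $Q_t(x,\D y):=\PP^x(X_t\in\D y,\,\tau>t)$ for the killed semigroup.

A function $G(t)=\PP(\zeta>t)>0$, where $\zeta\ge0$, is \emph{subexponential} if $\PP(\zeta+\zeta'>t)\sim2G(t)$ as $t\to\infty$, where $\zeta'$ is an independent copy of $\zeta$. Regularly varying tails are subexponential, and so is $\E^{-\kappa t^p}$ for $0<p<1$. We need three properties of such functions.
\begin{description}
\item[(S1)] $G(t+u)\sim G(t)$ for fixed $u$.
\item[(S2)] A sum of an independent geometric number of i.i.d.\ non-negative variables with tail $O(G)$ has tail $O(G)$.
\item[(S3)] There are functions $\eta_L$ with $\limsup_{t\to\infty}\eta_L(t)\le2G(L)$ such that
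\[
\EE[G(t-\xi);\,L<\xi\le t-L]\le K\eta_L(t)G(t)
\]
whenever $\PP(\xi>u)\le KG(u)$ for $0\le u\le t$.
\end{description}
For (S1) and (S2) see \cite[Chapter 3]{FKZ}. For (S3), take $\eta_L(t)G(t):=\PP(\zeta+\zeta'>t,\,\zeta\wedge\zeta'>L)$. The expectation is at most $\PP(\xi>L\vee(t-\zeta'),\,\zeta'>L)\le K\eta_L(t)G(t)$. The bound on $\eta_L$ follows by removing from $\{\zeta+\zeta'>t\}$ the two events on which one variable is at most $L$ and the other exceeds $t$.

\subsection{Main results}
Suppose that $c(x)$ is positive definite for $|x|\ge r_0$. For $|x|\ge r_0$ and $r\ge r_0$ define
\begin{gather*}
C(x):=\frac{\langle x,c(x)x\rangle}{|x|^2},\qquad J(x):=\frac{{\rm Tr}\,c(x)-C(x)+2\langle x,b(x)\rangle}{C(x)},\\
\gamma(r):=\inf_{|x|=r}C(x),\qquad \iota(r):=\sup_{|x|=r}J(x),\qquad I(r):=\int_{r_0}^r\frac{\iota(u)}{u}\,\D u,\\
s(r):=\int_{r_0}^r\E^{-I(u)}\D u,\qquad M(r):=\int_r^\infty\frac{2\E^{I(u)}}{\gamma(u)}\,\D u,\qquad A(r):=\int_{r_0}^rM(u)\,\D s(u).
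\end{gather*}
The origin can be replaced by any other centre, since the properties in Section 1.1 do not depend on it.

Let $\varphi:[1,\infty)\to(0,\infty)$ be non-decreasing, concave and differentiable, with $\varphi'(\infty)=0$. Put $\Phi(t):=\int_1^t\D u/\varphi(u)$ and $\varrho:=\varphi\circ\Phi^{-1}$. The main theorem of \cite{LS} states that an open-set irreducible and aperiodic process satisfies $\varrho(t)D_x(t)\to0$ if
\begin{equation}\label{LS}
\int_{r_0}^\infty\varphi(1+s(r))\,|\D M(r)|<\infty.
\end{equation}
We dispense with the auxiliary function $\varphi$ and compute the rate directly, as
\[
F(t):=\sup_{r>r_0}\,M(r)\exp\left(-\frac{(t-A(r))^+}{s(r)M(r)}\right).
\]
Roughly, $M(r)$ is the equilibrium mass beyond radius $r$, $A(r)$ is the time needed to come back from there, and $1/(s(r)M(r))$ is the exponential cost of each extra unit of time spent there.

\begin{theorem}\label{T:upper}
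Let $\process{X}$ be open-set irreducible and aperiodic, let $c(x)$ be positive definite for $|x|\ge r_0$, and let $M(r_0)<\infty$. Then there is a unique invariant probability measure. If $sM$ is bounded, the process is geometrically ergodic. Otherwise there is $K$ such that
\[
\limsup_{t\to\infty}\frac{D_x(t)}{F(t/10)}\le K,\qquad x\in\R^d.
\]
\end{theorem}

\begin{corollary}\label{C:phi}
Under the assumptions of Theorem \ref{T:upper}, if $\varphi(1+s(r))M(r)$ is bounded, then $\varrho(\kappa t)D_x(t)$ is bounded for some $\kappa>0$. If
\begin{equation}\label{weak}
\lim_{r\to\infty}\varphi(1+s(r))M(r)=0,
\end{equation}
then $\varrho(\kappa t)D_x(t)\to0$ for every $\kappa>0$.
\end{corollary}

The product in \eqref{weak} is at most the part of the integral \eqref{LS} beyond $r$. Hence the corollary contains \cite[Theorem 1.1]{LS}. It also removes the factor $\varphi^\beta$ from the sufficient condition given at the end of \cite[Section 2.1]{LS}.

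The next result shows that $F$ is the true rate. Define $\underline s,\underline M,\underline F$ by interchanging $\inf$ and $\sup$ in $\gamma$ and $\iota$. We call the process \emph{radial} if $C(x)$ and $J(x)$ depend only on $|x|$ for $|x|\ge r_0$. In that case $\underline F=F$. For $d=1$, define $s_\pm,M_\pm,F_\pm$ by using the single point $\pm r$ instead of the sphere, and put $F_1:=F_+\vee F_-$.

\begin{theorem}\label{T:lower}
Let $\process{X}$ be non-degenerate, and let $x\in\R^d$.
\begin{enumerate}
\item[(i)] If $M(r_0)<\infty$, $\underline s\,\underline M$ is unbounded and the process is reversible, then
\[
\liminf_{t\to\infty}\frac{D_x(t)}{\underline F(10t)}>0.
\]
\item[(ii)] If $d=1$, both $M_\pm(r_0)$ are finite and one of $s_\pm M_\pm$ is unbounded, then for some $K$ and all large $t$,
\[
K^{-1}F_1(10t)\le D_x(t)\le KF_1(t/10).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:iff}
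Let $\process{X}$ be non-degenerate and radial, not necessarily reversible, with $M(r_0)<\infty$. Let $x\in\R^d$, $\beta>0$ and $0<p<1$.
\begin{enumerate}
\item[(i)] The function $t^\beta D_x(t)$ is bounded if and only if $s^{\beta/(1+\beta)}M$ is bounded. It tends to zero if and only if $s^{\beta/(1+\beta)}M$ does.
\item[(ii)] We have $D_x(t)=O(\E^{-\kappa t^p})$ for some $\kappa>0$ if and only if $sM=O(\ln^{1/p-1}(2+s))$.
\end{enumerate}
The same holds for every non-degenerate process with $d=1$ and $M_\pm(r_0)<\infty$, the conditions being imposed on both pairs $(s_\pm,M_\pm)$.
\end{corollary}

These results rest on the following theorem and its proof. It needs no symmetry and no drift condition, and it loses no constant.

\begin{theorem}\label{T:exact}
Let $\process{X}$ be non-degenerate with an invariant probability measure $\pi$. Let $r_0>0$ and $x\in\R^d$ be arbitrary.
\begin{enumerate}
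\item[(i)] For every subexponential $G$,
\[
\limsup_{t\to\infty}\frac{D_x(t)}{G(t)}=\limsup_{t\to\infty}\frac{H(t)}{G(t)}\in[0,\infty].
\]
If this value is finite, then
\begin{equation}\label{expansion}
\TV{\delta_xP_t-(1+H(t))\pi+\pi Q_t}=o(G(t)),\qquad D_x(t)=H(t)+o(G(t)).
\end{equation}
In particular, $D_x(t)\sim H(t)$ whenever $H$ is subexponential.
\item[(ii)] Suppose that the process is reversible and that $\ln H(t)/t\to0$. (The second condition follows from the first unless the process is geometrically ergodic.) Then for every $\theta\in(0,1)$,
\[
\limsup_{t\to\infty}\frac{D_x(t)}{H(\theta t)}\le1,\qquad \limsup_{t\to\infty}\frac{H(t)}{D_x(\theta t)}\le1.
\]
\end{enumerate}
\end{theorem}

One might hope to take $\theta=1$ in (ii), perhaps at the price of a constant factor. Example \ref{E:counter} shows that this is false already for $d=1$. We make no claim of a lower bound at all large times for non-reversible processes with irregular $H$. For those, (i) is the statement we can prove.

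\subsection{Literature review}
Sub-geometric upper bounds for diffusions were obtained from drift conditions in \cite{Ver,FR,DFG}. The radial quantities above go back to Khasminskii and Bhattacharya \cite{Bha}, and \cite{LS} combines them with the method of \cite{DFG}. Building on Hairer \cite{Hai}, Bre\v sar and Mijatovi\'c \cite{BM} derived lower bounds from sub- and supermartingale conditions. Together with the upper bounds, these identify the exponent of the rate for coefficients with prescribed power-like behaviour; see also \cite{MX}. Our results assume no such behaviour, and Theorem \ref{T:exact} identifies the leading term itself.

In dimension one, boundedness of $sM$ is the classical Kac--Krein criterion for a spectral gap (see \cite{Chen}). Hardy-type criteria for the weak Poincar\'e inequalities of \cite{RW} are given in \cite{BCR}, and moments of hitting times are studied in \cite{LLL}. Kasahara \cite{Kas} used Tauberian theorems for Krein strings to find the asymptotics of the transition density of an ergodic linear diffusion. We are not aware of an earlier two-sided bound for $D_x$ valid for arbitrary coefficients.

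The expansion \eqref{expansion} is modelled on the second-order renewal theorems for subexponential laws, usually proved with Banach algebras \cite{Fre,Sgi}. The relation between mixing rates and polynomial moments of return times is also classical \cite{Bol}. Step 1 of Proposition \ref{P:main} is an analytic form of the coupling of renewal processes in \cite{Lin}, and Lemma \ref{L:converse} uses Nummelin's splitting \cite{Num}. Lemma \ref{L:envelope} is what allows us to use these tools without any regularity of the rate.

\subsection{Organization of the article}
Section \ref{S2} compares $D_x$ with $H$ and proves Theorem \ref{T:exact}. Section \ref{S3} estimates hitting times in terms of the coefficients and proves the remaining results. Each section ends with an example.

\section{Ergodicity and hitting times}\label{S2}

Put $w_t(x):=\PP^x(\tau>t)$ and, for compact $S$, $h_S(t):=\sup_Sw_t$. Write $h:=h_{B'}$, where $B':=\{x:|x|\le r_0+1\}$.

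\subsection{From hitting times to convergence}
Note that $P_uw_t(x)$ is the probability of avoiding $B$ during $[u,u+t]$.

\begin{lemma}\label{L:cycle}
For $x\in B$ and $u,t\ge0$ we have $P_uw_t(x)\le K\sum_{0\le k\le u}h(t+k)$.
\end{lemma}

\begin{proof}
Let $\alpha_1<\alpha_2<\dots$ be the successive times at which the process reaches $\partial B'$ after a visit to $B$. By (C1) there is $\delta>0$ such that, given the past, $\alpha_{i+1}-\alpha_i\ge\delta$ with probability at least $1/2$. So the expected number of $\alpha_i$ in an interval of unit length is uniformly bounded.

Suppose that $B$ is avoided during $[u,u+t]$. Then either $X_u\in B'$, or $B$ is avoided during $[\alpha_i,u+t]$ for some $\alpha_i\le u$. Hence
\[
P_uw_t(x)\le h(t)+\EE^x\sum_{i:\,\alpha_i\le u}h(t+u-\alpha_i).
\]
It remains to group the terms by the integer part of $u-\alpha_i$.
\end{proof}

\begin{proposition}\label{P:main}
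Let $\process{X}$ be open-set irreducible and aperiodic.
\begin{enumerate}
\item[(i)] If there is $\lambda>0$ with $h_S(t)=O(\E^{-\lambda t})$ for every compact $S$, then the process is geometrically ergodic.
\item[(ii)] If $G$ is subexponential and $\int_t^\infty h_S(u)\,\D u=O(G(t))$ for every compact $S$, then the process is ergodic, $H=O(G)$, and \eqref{expansion} holds for every $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Compact sets are petite by \cite[Theorems 5.1 and 7.1]{Twe}. In both cases $\tau$ is a.s.\ finite, and by Lemma \ref{L:cycle} the first visit to $B$ after time $1$ has bounded expectation on $B$. So the process is positive Harris recurrent \cite[Theorems 1.1 and 1.2]{MT1}. By \cite[Theorem 6.1 and Proposition 6.1]{MT2}, $D_x(t)\to0$ for all $x$, and there are $t_0>0$, $\varepsilon\in(0,1/2]$ and a probability measure $\nu$ with
\[
\delta_yP_u\ge\varepsilon\nu,\qquad y\in B,\ u\ge t_0.
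\]

We prove (ii), and obtain (i) along the way. For every $N$ we have $Nh_S(t)\le\int_{t-N}^th_S$, so (S1) gives $h_S=o(G)$. Lemma \ref{L:cycle} then yields
\begin{equation}\label{tails}
\sup_{y\in B,\,u\ge0}P_uw_t(y)\le KG(t),\qquad \sup_{y\in B,\,u\le U}P_uw_t(y)\le K_Uh(t)=o(G(t)).
\end{equation}
Letting $u\to\infty$ in the first bound gives $H\le KG$. By stationarity, $H(t-L)-H(t)$ is the $\PP^\pi$-probability of visiting $B$ during $[0,L)$ but not during $[L,t]$. The second bound therefore gives
\begin{equation}\label{increment}
H(t-L)-H(t)=o(G(t))\qquad\text{for fixed }L.
\end{equation}

\emph{Step 1: a bound of the right order.} For $0\le U\le\infty$ and $t\ge0$ let
\[
\Delta_U(t):=\sup\{\TV{\delta_yP_t-\delta_zP_{t+u}}:\ y,z\in B,\ 0\le u<\infty,\ u\le U\},
\]
and put $\Delta_U(t):=1$ for $t<0$. This function is non-increasing in $t$, and $D_y\le\Delta_\infty$ for $y\in B$. Write
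\[
\delta_yP_{t_0}=\varepsilon\nu+(1-\varepsilon)\mu,\qquad \delta_zP_{t_0+u}=\varepsilon\nu+(1-\varepsilon)\mu'.
\]
Run independent copies of the process from $\mu$ and $\mu'$, and let $\xi$ be the larger of their two hitting times of $B$. These times differ by at most $\xi$, so the strong Markov property gives
\begin{equation}\label{recursion}
\TV{\delta_yP_{t_0+t}-\delta_zP_{t_0+u+t}}\le(1-\varepsilon)\,\EE\,\Delta_\xi(t-\xi).
\end{equation}
By \eqref{tails}, $\PP(\xi>v)\le K_1G(v)$ uniformly in $y,z,u$, and $\PP(\xi>v)\le K_Uh(v)$ if $u\le U$.

Let $\hat\xi$ have tail $1\wedge K_1G$. Then, for all real $t$,
\[
\Delta_\infty(t)\le\varepsilon\Ind_{\{t<t_0\}}+(1-\varepsilon)\,\EE\,\Delta_\infty(t-t_0-\hat\xi).
\]
Iterating, we get $\Delta_\infty(t)\le\PP(t_0+\sum_{i=1}^{\mathcal N}(t_0+\hat\xi_i)>t)$. Here the $\hat\xi_i$ are independent copies of $\hat\xi$, and $\mathcal N$ is independent of them with $\PP(\mathcal N=k)=\varepsilon(1-\varepsilon)^k$. By (S1) and (S2), $\Delta_\infty\le K_2G$ on $[0,\infty)$.

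In case (i) the same argument applies with $\hat\xi$ having an exponential tail, so $\Delta_\infty$ decays exponentially. Since $D_x(t)\le w_{t/2}(x)+\Delta_\infty(t/2)$, this proves (i).

\emph{Step 2: bounded time shifts are negligible.} For finite $U$ let $\rho_U:=\limsup_t\Delta_U(t)/G(t)\le K_2$. Split the expectation in \eqref{recursion} into the parts $\xi\le L$, $L<\xi\le t-L$ and $\xi>t-L$. By (S3),
\[
\Delta_U(t_0+t)\le(1-\varepsilon)\big(\Delta_L(t-L)+K_1K_2\,\eta_L(t)G(t)+K_Uh(t-L)\big).
\]
Hence $\rho_U\le(1-\varepsilon)(\rho_L+2K_1K_2G(L))$. Letting $L\to\infty$ gives $\sup_U\rho_U\le(1-\varepsilon)\sup_U\rho_U$. Thus $\Delta_U=o(G)$ for every finite $U$.

\emph{Step 3: the expansion.} Fix $y\in B$, and let $\mu$ be either $\pi$ or $\delta_x$. The first-entrance decomposition reads
\begin{equation}\label{entrance}
\mu P_t-\pi=\mu Q_t-\PP^\mu(\tau>t)\,\pi+\EE^\mu[\delta_{X_\tau}P_{t-\tau}-\pi;\ \tau\le t].
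\end{equation}
Split the last term as in Step 2. Its distance from $\delta_yP_t-\pi$ is at most
\[
\Delta_L(t-L)+\PP^\mu(\tau>L)K_2G(t)+K\eta_L(t)G(t)+\PP^\mu(t-L<\tau\le t).
\]
The first summand is $o(G)$ by Step 2. The fourth is $o(G)$ by \eqref{increment} if $\mu=\pi$, and because $h_{\{x\}}=o(G)$ if $\mu=\delta_x$. As $L$ is arbitrary, the distance is $o(G)$. The two choices of $\mu$ in \eqref{entrance} now give, in norm,
\[
\delta_yP_t-\pi=H(t)\pi-\pi Q_t+o(G(t)),\qquad \delta_xP_t-\pi=\delta_yP_t-\pi+o(G(t)).
\]
This is the first half of \eqref{expansion}.

Both $H(t)\pi$ and $\pi Q_t$ have mass $H(t)$. So for compact $S$,
\[
H(t)\pi(S)-\pi Q_t(S)\le\TV{H(t)\pi-\pi Q_t}\le H(t).
\]
Choose $L$ with $h_S(L)\le1/2$. Then $\pi Q_t(S)\le2(H(t)-H(t+L))=o(G(t))$. Since $H=O(G)$ and $\pi(S)$ can be made arbitrarily close to $1$, the second half of \eqref{expansion} follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:exact}}
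In this subsection the process is non-degenerate and has an invariant probability measure $\pi$. For compact $S$, \eqref{harnack} and stationarity give
\[
h_S(t+1)\le\sup_SP_1w_t\le K\int_BP_2w_t\,\D\pi\le K\big(H(t)-H(t+2)\big).
\]
Integrating, we obtain
\begin{equation}\label{hH}
\int_{t+1}^\infty h_S(u)\,\D u\le K_SH(t).
\end{equation}
Fix $x$ and put $\nu:=\delta_xP_1$. By \eqref{harnack} there is $K_0$ such that
\begin{equation}\label{nu}
\nu\le K_0\,\delta_yP_2,\qquad y\in B.
\end{equation}
The next lemma is a converse of Proposition \ref{P:main} that needs only one test function.

\begin{lemma}\label{L:converse}
Let $0\le f\le K_0^{-1}P_2\Ind_B$ with $\pi(f)>0$, and let $G$ be subexponential. If $\nu P_tf-\pi(f)=O(G(t))$, then $H=O(G)$.
\end{lemma}

\begin{proof}
Put $R(z,\cdot):=P_4(z,\cdot)-f(z)\nu(\cdot)$. Paths that lie in $B$ at time $2$ do not contribute to $Q_4$, so \eqref{nu} gives $R\ge Q_4$. Let
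\[
a_n:=\pi R^n1\ge H(4n),\qquad q_n:=\nu R^n1,\qquad v_n:=\nu P_{4n}f-\pi(f).
\]
Apply the identity $P_{4n}=R^n+\sum_{k<n}P_{4(n-1-k)}(P_4-R)R^k$ to the constant $1$, and integrate against $\pi$ and against $\nu$. This gives
\[
a_n=1-\pi(f)\sum_{k<n}q_k,\qquad a_n=q_n+\sum_{k<n}v_{n-1-k}\,q_k.
\]
The first formula shows that $\sum q_k<\infty$, and the second then shows that $a_n\to0$. Thus $p_k:=\pi(f)q_k$ is the law of an integer-valued variable $\xi$ with $\PP(\xi\ge n)=a_n$. The sequence $p_k$ is non-increasing, since $R1\le1$.

The function $g(t):=G(4t)$ is subexponential, and the hypothesis gives $a_n\le K\,\EE[g(n-\xi);\xi\le n]$. Let $\kappa_n:=\max_{k\le n}a_k/g(k)$. Then $\PP(\xi>u)\le\kappa_ng(u)$ for $u\le n$. For integers $L,N\ge1$, monotonicity gives $Np_{n-L}\le a_{n-L-N}$. So by (S3), applied to $g$,
\[
a_n\le K\Big(g(n-L)+\kappa_n\eta_L(n)g(n)+\frac LN\,\kappa_n\,g(n-L-N)\Big).
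\]
Choose first $L$ and then $N$ large. We get $a_n/g(n)\le2K+\kappa_n/2$ for all large $n$, so $\kappa_n$ is bounded.
\end{proof}

A log-convex tail need not be subexponential. It becomes so after an arbitrarily small distortion of time.

\begin{lemma}\label{L:envelope}
Let $G_0:[0,\infty)\to(0,\infty)$ be continuous, non-increasing and log-convex, with $G_0(t)\to0$ and $\ln G_0(t)/t\to0$. For every $\theta\in(0,1)$ there is a subexponential $G$ such that
\[
G_0(t)\le G_0(0)\,G(t)\le G_0(\theta t),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
We may assume that $G_0(0)=1$. Put $\Lambda_0:=-\ln G_0$ and
\[
\Lambda(t):=\min_{\theta<v\le1}\big(\Lambda_0(vt)+j(v)\big),\qquad j(v):=2\ln\frac{1-\theta}{v-\theta}.
\]
Then $\Lambda$ is concave and non-decreasing, and $\Lambda_0(\theta t)\le\Lambda(t)\le\Lambda_0(t)$. Its right derivative $\lambda$ decreases to zero. Let $a(t):=\Lambda(t)-t\lambda(t)$. By Pitman's criterion \cite{Pit}, $G:=\E^{-\Lambda}$ is subexponential if $\int_0^\infty\E^{-a}\lambda\,\D t<\infty$.

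Fix $t>0$ and a minimiser $v$. For $t'$ slightly larger than $t$ we have both
\[
\Lambda(t')\le\frac{t'}{t}\Lambda_0(vt)+j(v)\qquad\text{and}\qquad\Lambda(t')\le\Lambda_0(vt)+j(vt/t'),
\]
with equality at $t'=t$. The first inequality gives $a(t)\ge j(v)\ge0$. The second gives
\[
t\lambda(t)\le-vj'(v)\le\frac{2}{1-\theta}\,\E^{j(v)/2}.
\]
Hence $1+\Lambda=1+a+t\lambda\le K\E^{a/2}$, and so $\int\E^{-a}\lambda\le K^2\int(1+\Lambda)^{-2}\lambda<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exact}]
(i) If $H=O(G)$, then \eqref{hH} and Proposition \ref{P:main} give \eqref{expansion}. If $D_x=O(G)$, then Lemma \ref{L:converse} with $f=K_0^{-1}P_2\Ind_B$ gives $H=O(G)$. These two implications prove (i).

(ii) Reversibility and the Markov property at time $t$ give $H(t+u)=\int w_tw_u\,\D\pi$. By the Cauchy--Schwarz inequality, $H$ is log-convex. So either $\ln H(t)/t\to0$ or $H$ decays exponentially. In the second case the process is geometrically ergodic, by \eqref{hH} and Proposition \ref{P:main}(i). This justifies the remark in the statement.

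Apply Lemma \ref{L:envelope} to $G_0=H$. Then (i) gives $D_x(t)=H(t)+o(H(\theta t))$, which proves the first bound.

For the second bound we may assume that $\theta>1/2$. Integrating \eqref{nu} over $y\in B$ and using reversibility shows that $\nu=\phi\pi$ with $0\le\phi\le K_0\pi(B)^{-1}P_2\Ind_B$. Let
\[
\chi(t):=\nu P_t\phi-1=\langle\phi-1,P_t(\phi-1)\rangle_{L^2(\pi)}.
\]
By the spectral theorem, $\chi$ is a mixture of decreasing exponentials. Also $\chi\le KD_x$, since $\phi$ is bounded. So $G_0:=\chi+H^2$ satisfies the hypotheses of Lemma \ref{L:envelope}. Let $G$ be the resulting function.

We have $\chi=O(G)$, so Lemma \ref{L:converse}, with $f$ a small multiple of $\phi$, gives $H=O(G)$. By \eqref{expansion},
\[
H(t)=D_x(t)+o(G(t))\le D_x(\theta t)+o\big(D_x(\theta t)+H(\theta t)^2\big).
\]
Finally, log-convexity gives $H(\theta t)^2\le H(t)^{2\theta}=o(H(t))$.
\end{proof}

\begin{example}\label{E:bessel}
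Let $\sigma$ be the identity and $b=-\nabla U/2$, where $U\in C^2(\R^d)$ equals $(d+2\beta)\ln|x|$ for $|x|\ge1$, and $\beta>0$. Take $r_0=1$, so that $\pi(\D x)=Z^{-1}\E^{-U(x)}\D x$. Until time $\tau$, $|X_t|$ is a Bessel process of dimension $-2\beta$. Started from $u$, such a process hits $0$ at a time distributed as $u^2/(2\zeta)$, where $\zeta$ is a gamma variable of shape $1+\beta$ \cite{GY}. Let $\omega_d$ be the area of the unit sphere. Brownian scaling and monotone convergence give
\[
t^\beta H(t)\to\frac{\omega_d}{Z}\int_0^\infty u^{-1-2\beta}\,\PP(2\zeta<u^2)\,\D u.
\]
By Theorem \ref{T:exact}(i), for every $x$,
\[
\TV{\delta_xP_t-\pi}\sim\frac{\omega_d}{2\beta Z\,\Gamma(1+\beta)}\,(2t)^{-\beta}.
\]
Here $s(r)\asymp r^{2+2\beta}$ and $M(r)\asymp r^{-2\beta}$ for large $r$. So \eqref{LS} fails for $\varphi(t)=t^{\beta/(1+\beta)}$, the function that corresponds to this rate.
\end{example}

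\section{Ergodicity in terms of the coefficients}\label{S3}

Assume that $c(x)$ is positive definite for $|x|\ge r_0$ and that $M(r_0)<\infty$. We use the variable $y=s(r)$, and from now on regard $M$ and $A$ as functions of $y$. Then $M$ is the tail of a finite measure $m$, whose density $m'=2\E^{2I}/\gamma$ is continuous and positive, and $A(y)=\int_0^yM(z)\,\D z$.

\subsection{The comparison diffusion}
The function $s'$ is locally Lipschitz, and before $\tau$ the process $|X_t|$ spends no time in Lebesgue-null sets. So the It\^o--Tanaka formula applies to $Y_t:=s(|X_t|)$ up to time $\tau$. It shows that $Y_t$ has drift $\E^{-I}C(J-\iota)/(2|X_t|)\le0$, and that $\D\langle Y\rangle_t/\D t=\E^{-2I}C\ge2/m'(Y_t)$. Consequently,
\begin{equation}\label{ito}
\text{the drift of }V(Y_t)\text{ is at most }(V''/m')(Y_t)\quad\text{if }V\in C^2,\ V'\ge0,\ V''\le0.
\end{equation}
For the underlined quantities the reverse inequality holds.

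\begin{lemma}\label{L:riccati}
Let $\lambda>0$ and $0<\ell\le s(\infty)$, and suppose that $8\lambda yM(y)\le1$ for $y<\ell$. Then there is $V\in C^2[0,\ell)$ with $V(0)=1$, $V'\ge0$, $V''\le-\lambda m'V$ and $V\le\E^{2\lambda A}$.
\end{lemma}

\begin{proof}
We have
\[
\int_y^\ell M(z)^2\,\D z\le\int_0^\infty\Big(M(y)\wedge\frac1{8\lambda z}\Big)^2\D z=\frac{M(y)}{4\lambda}.
\]
So $\vartheta(y):=\lambda M(y)+4\lambda^2\int_y^\ell M^2$ satisfies $0\le\vartheta\le2\lambda M$, and therefore $\vartheta'+\vartheta^2\le-\lambda m'$. Take $V(y):=\exp\int_0^y\vartheta$.
\end{proof}

For the rest of this subsection assume that $s(\infty)=\infty$. Let $\mathbf P^y$ be the law of the diffusion on $(0,\infty)$ with generator $f''/m'$, killed at its hitting time $T$ of $0$. Its semigroup $\E^{-t\mathcal H}$ is symmetric on $L^2(m)$. Its Dirichlet form is $\int f'(y)^2\D y$, with $f(0)=0$, and its Green kernel with respect to $m$ is $y\wedge z$. Define
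\[
H_*(t):=\int_0^\infty\mathbf P^y(T>t)\,m(\D y)=\langle1,\E^{-t\mathcal H}1\rangle_{L^2(m)}.
\]
This function is continuous and log-convex, and it decreases to zero.

\begin{lemma}\label{L:compare}
For every compact $S$ we have $\int_t^\infty h_S\le K_SH_*(t)$. Likewise, if $\underline s(\infty)=\infty$ and $|x|>r_0$, then $\int_t^\infty w_u(x)\,\D u\ge K_x^{-1}\underline H_*(t)$, where $\underline H_*$ is built from $\underline s$ and $\underline M$.
\end{lemma}

\begin{proof}
Let $e_n$ be a sum of $n$ exponential variables of rate $\lambda$, independent of each other and of the processes. Put $u_0:=1$ and $u_n(y):=\mathbf P^y(T>e_n)$. For $n\ge1$ we have $u_n(0)=0$ and
\[
u_n''=\lambda m'(u_n-u_{n-1})\le0.
\]
Being concave and non-negative on a half-line, $u_n$ is non-decreasing. By \eqref{ito}, the bounded process $\E^{-\lambda t}u_n(Y_t)+\int_0^t\lambda\E^{-\lambda v}u_{n-1}(Y_v)\,\D v$, stopped at $\tau$, is a supermartingale. Hence
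\[
u_n(s(|x|))\ge\EE^x\int_0^\tau\lambda\E^{-\lambda v}u_{n-1}(Y_v)\,\D v.
\]
The functions $\PP^x(\tau>e_n)$ satisfy the same recursion with equality, so by induction $\PP^x(\tau>e_n)\le u_n(s(|x|))$. Take $\lambda=n/t$ and let $n\to\infty$. This gives
\[
w_t(x)\le\mathbf P^{s(|x|)}(T>t)
\]
at continuity points, and hence for all $t$ by right-continuity. For the underlined quantities the process above is a submartingale, and the reverse inequality follows.

Finally, $\mathbf P^z(T>t)$ is non-decreasing in $z$, and
\[
\int_t^\infty\mathbf P^y(T>u)\,\D u=\int_0^\infty(y\wedge z)\,\mathbf P^z(T>t)\,m(\D z).
\]
The right-hand side lies between $yM(y)H_*(t)/M(0)$ and $yH_*(t)$.
\end{proof}

\begin{proposition}\label{P:string}
For all $t,y>0$,
\begin{equation}\label{jensen}
H_*(t)\ge M(y)\,\E^{-t/(yM(y))}
\end{equation}
and
\begin{equation}\label{twosided}
\tfrac18F(8t)\le H_*(t)\le9F(t/9).
\end{equation}
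\end{proposition}

\begin{proof}
Norms and inner products are those of $L^2(m)$. The function $f(z):=1\wedge(z/y)$ has energy $1/y$, and $\|f\|^2\ge M(y)$. By positivity and Jensen's inequality for the spectral measure,
\[
H_*(t)\ge\langle f,\E^{-t\mathcal H}f\rangle\ge\|f\|^2\exp\big(-t/(y\|f\|^2)\big).
\]
This gives \eqref{jensen}.

For $\ell>0$ let $f_0:=1$ and $f_{n+1}(y):=\int_0^\ell(y\wedge z)f_n(z)\,m(\D z)$. Each $f_n$ is non-decreasing and is constant on $[\ell,\infty)$, and $\mathcal Hf_{n+1}=f_n\Ind_{(0,\ell]}$.

\emph{The lower bound.} We first show that
\begin{equation}\label{descent}
H_*(A(\ell)/4)\ge M(\ell)/8.
\end{equation}
If $\ell M(\ell)\ge A(\ell)/2$, this follows from \eqref{jensen}. Otherwise $f_1(\ell)=A(\ell)-\ell M(\ell)\ge A(\ell)/2$. Under $\mathbf P^\ell$, the time spent in $(0,\ell]$ has mean $f_1(\ell)$ and second moment $2f_2(\ell)\le2f_1(\ell)^2$. The Paley--Zygmund inequality gives $\mathbf P^\ell(T>A(\ell)/4)\ge1/8$. Monotonicity in the starting point then yields \eqref{descent}.

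Now consider the term with index $\ell$ in the supremum defining $F(t)$. If $t\le2A(\ell)$, it is at most $8H_*(t/8)$ by \eqref{descent}. If $t>2A(\ell)$, it is at most $H_*(t/2)$ by \eqref{jensen}. Thus $F(t)\le8H_*(t/8)$.

\emph{The upper bound.} Let $\Pi$ be the spectral projection of $\mathcal H$ onto $[0,\lambda]$, and put $N(\lambda):=\|\Pi1\|^2$. We claim that
\begin{equation}\label{spectral}
N(\lambda)\le M(\ell)\,\E^{4\lambda A(\ell)}\qquad\text{if }8\lambda yM(y)\le1\text{ for all }y\le\ell.
\end{equation}
Integrating the differential inequality of Lemma \ref{L:riccati} twice gives
\[
V(y)\ge1+\lambda\int_0^\ell(y\wedge z)V(z)\,m(\D z),\qquad y<\ell.
\]
By iteration, $\sum_n\lambda^nf_n(\ell)\le\E^{2\lambda A(\ell)}$. Next, $f_n=f_n(\ell)\Ind_{(\ell,\infty)}+\mathcal Hf_{n+1}$, so
\[
\|\Pi f_n\|\le f_n(\ell)\sqrt{M(\ell)}+\lambda\|\Pi f_{n+1}\|.
\]
Also $\lambda^n\|f_n\|\le\lambda^nf_n(\ell)\sqrt{M(0)}\to0$. Therefore $\|\Pi1\|\le\sqrt{M(\ell)}\sum_n\lambda^nf_n(\ell)$, which proves \eqref{spectral}.

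Given $\lambda,t>0$, let $\ell$ be the first point at which $8\lambda\ell M(\ell)=1$ or $A(\ell)=t$. In either case $A(\ell)\le t$, and the definition of $F$ gives $M(\ell)\le F(t)\E^{8\lambda(t-A(\ell))}$. By \eqref{spectral},
\[
N(\lambda)\le F(t)\,\E^{8\lambda t}.
\]
If there is no such point, letting $\ell\to\infty$ in \eqref{spectral} gives $N(\lambda)=0$, so this bound still holds. Hence
\[
H_*(9t)=\int_0^\infty9t\,\E^{-9\lambda t}N(\lambda)\,\D\lambda\le9F(t).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{T:upper} and \ref{T:lower}}

\begin{proof}[Proof of Theorem \ref{T:upper}]
Suppose that $sM$ is bounded. Apply Lemma \ref{L:riccati} with $\ell=s(\infty)$ and small $\lambda$. By \eqref{ito}, $\E^{\lambda t}V(Y_t)$ stopped at $\tau$ is a non-negative supermartingale. So $w_t(x)\le V(s(|x|))\E^{-\lambda t}$, and Proposition \ref{P:main}(i) applies.

Suppose that $sM$ is unbounded. Then $s(\infty)=\infty$, and \eqref{jensen} shows that $\ln H_*(t)/t\to0$. Let $G$ be given by Lemma \ref{L:envelope} for $G_0=H_*$ and $\theta=9/10$. By Lemma \ref{L:compare}, Proposition \ref{P:main}(ii) applies. So $\limsup D_x/G=\limsup H/G$, and this value is finite and independent of $x$. Finally, $H_*(0)G(t)\le H_*(9t/10)\le9F(t/10)$ by \eqref{twosided}.
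\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
(i) An invariant probability measure exists by Theorem \ref{T:upper}. Since $\underline M\le M$, we have $\underline s(\infty)=\infty$. Combining \eqref{hH}, Lemma \ref{L:compare} and the log-convexity of $\underline H_*$ gives
\begin{equation}\label{HH}
H(t)\ge K^{-1}\underline H_*(t).
\end{equation}
By \eqref{jensen}, $\ln H(t)/t\to0$. Theorem \ref{T:exact}(ii) with $\theta=4/5$ and \eqref{twosided} now give, for large $t$,
\[
D_x(t)\ge\tfrac12H(5t/4)\ge K^{-1}\underline F(10t).
\]

(ii) The process does not explode and $M_\pm(r_0)<\infty$, so Feller's test gives $s_\pm(\infty)=\infty$. Until time $\tau$ the process stays in one half-line. Thus both parts of Lemma \ref{L:compare} hold on each half-line, with the corresponding function $H_*^\pm$. An ergodic non-degenerate diffusion on the line is reversible. We can therefore repeat the two preceding arguments with the log-convex function $H_*^++H_*^-$, which lies between $F_1(8t)/8$ and $18F_1(t/9)$.
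\end{proof}

\begin{proof}[Proof of Corollary \ref{C:phi}]
The function $\ln\varrho$ has derivative $\varphi'\circ\Phi^{-1}$. It is therefore non-decreasing, concave and $o(t)$. In particular, there is nothing to prove if $sM$ is bounded. Concavity also gives, for $u,y\ge0$,
\begin{equation}\label{tangent}
\varrho(u)\le\varphi(1+y)\exp\big((u-\Phi(1+y))^+\varphi'(1+y)\big).
\end{equation}
Suppose that $\varphi(1+y)M(y)\le\varepsilon$ for $y\ge y_1$. For such $y$,
\[
A(y)\le A(y_1)+\varepsilon\Phi(1+y),\qquad \frac1{yM(y)}\ge\frac{\varphi(1+y)}{\varepsilon y}\ge\frac{\varphi'(1+y)}{\varepsilon}.
\]
Let $t\ge2A(y_1)$. By \eqref{tangent}, every term of $F(t)$ with $y\ge y_1$ is at most $\varepsilon/\varrho(t/(2\varepsilon))$. The terms with $y<y_1$ decay exponentially in $t$, uniformly in $y$. So Theorem \ref{T:upper} gives
\[
\limsup_{t\to\infty}\varrho\big(t/(20\varepsilon)\big)D_x(t)\le K\varepsilon,
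\]
with $K$ independent of $\varepsilon$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:iff}]
Sufficiency follows from Corollary \ref{C:phi}. In (i) take $\varphi(t)=t^{\beta/(1+\beta)}$, for which $\varrho(t)\asymp t^\beta$. In (ii) take $\varphi(t)=(t+K)\ln^{1-1/p}(t+K)$ with $K$ large, for which $\ln\varrho(t)\asymp t^p$ as $t\to\infty$.

For necessity we may assume that $s(\infty)=\infty$, since otherwise the conditions hold trivially. Let $G(t)$ be $(1+t)^{-\beta}$ or $\E^{-\kappa t^p}$. By Theorem \ref{T:exact}(i) and \eqref{HH}, $D_x=O(G)$ implies $H_*=O(G)$, and $D_x=o(G)$ implies $H_*=o(G)$.

In (i), put $t=yM(y)$ in \eqref{jensen}. This gives
\[
y^\beta M(y)^{1+\beta}\le\E\,t^\beta H_*(t).
\]
The claim about boundedness follows. So does the claim about convergence to zero, because $t\to\infty$ along any sequence $y\to\infty$ on which the left-hand side stays away from zero.

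In (ii), it suffices to consider $y\ge2$ with $yM(y)\ge1$. Putting $t=yM(y)\ln y$ in \eqref{jensen} gives $y^{-2}\le K\E^{-\kappa t^p}$. Hence $yM(y)\le K\ln^{1/p-1}y$.

For $d=1$, apply the same arguments to each half-line.
\end{proof}

We close by showing that the change of time in Theorems \ref{T:lower} and \ref{T:exact}(ii) cannot be removed, whatever function is proposed as the rate.

\begin{example}\label{E:counter}
There is a smooth reversible diffusion on $\R$, satisfying the assumptions of Theorem \ref{T:lower}(ii), for which
\[
\limsup_{t\to\infty}\frac{D_1(t)}{D_0(t)}=\infty.
\]
In particular, no single function is comparable to $D_x$ for every $x$.

Take $\sigma=\sqrt2$ and $b=-U'$, where $U$ is smooth and even, $U(0)=0$, and $0\le U'(x)\le x$ for $x\ge0$. We construct $U$ as a limit of potentials $U_j$ with $U_j'(x)=x$ for large $x$, starting from $U_1(x)=x^2/2$.

For $U_j$, minus the generator has discrete spectrum $0<\lambda_1<\lambda_2<\dots$, and the eigenfunction for $\lambda_1$ is odd and vanishes only at $0$. By \eqref{harnack}, each $\delta_xP_1$ has a bounded density with respect to $\pi$. For $x=0$ this density is even, so $D_0(t)=O(\E^{-\lambda_2t})$. On the other hand, the eigenfunction expansion gives $2D_1(t)\ge|P_t\,{\rm sgn}(1)|\ge K^{-1}\E^{-\lambda_1t}$ for large $t$. So we can choose $t_j\ge j$ with $D_1(t_j)>jD_0(t_j)$.

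To obtain $U_{j+1}$, lower $U_j'$ on $[R_j-1,R_j+j+1]$ so that it vanishes on $[R_j,R_j+j]$, and extend by symmetry. As $R_j\to\infty$, the resulting changes in $\int\E^{-U}$, in $\pi$, and in $\delta_0P_t$ and $\delta_1P_t$ for $t\le\max_{i\le j}t_i$, all tend to zero. Choose $R_j$ so large that this interval lies beyond all earlier ones, that these changes are below $2^{-j}$, and that the strict inequalities $D_1(t_i)>iD_0(t_i)$, $i\le j$, persist.

The limit $U$ satisfies $\int\E^{-U}<\infty$ and $D_1(t_i)\ge iD_0(t_i)$ for all $i$. At the midpoint of the $j$-th flat piece, $sM\ge j^2/4$. So Theorem \ref{T:lower}(ii) applies, and it also shows that $D_0(t)>0$ for all $t$.
\end{example}

\end{document}
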